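\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Poi}{\mathrm{Poi}}

\title{On the Power of Non-Adaptive Conditional Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Fischer, Goldhirsh and Matsliah proved that every label-invariant property of distributions over $[n]$ can be tested with polylogarithmically many \emph{adaptive} conditional samples. We show that adaptivity is unnecessary for this, and determine the cost of doing without it. Learning a distribution up to relabeling, and testing the hardest label-invariant property, both take $\Theta(\eps^{-3}\log^2 n)$ non-adaptive conditional samples. The bound is tight up to a constant factor for $\eps\ge\exp(-\log^{1/4}n)$, and up to a polylogarithmic factor in $1/\eps$ for $\eps\ge n^{-1/5}$. To our knowledge the best previous non-adaptive upper bound was of order $n/\log n$.

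The algorithm conditions only on $\log n+O(1)$ nested sets, cut out by random parity constraints. With the same sets we estimate the distance between two unknown distributions using $\widetilde O(\eps^{-2}\log n)$ samples, and the entropy using $\widetilde O(\eps^{-2}\log^3 n)$ samples. Both bounds are optimal up to polynomial factors in $\log(1/\eps)$ and $\log\log n$.
\end{abstract}

\section{Introduction}

Ordinary samples are an expensive way to study a distribution $\mu$ over a large domain $[n]$. Estimating its entropy, or its distance from the uniform distribution, already takes $\Theta(n/\log n)$ of them \cite{VV}. The \emph{conditional sampling} model was introduced by Chakraborty, Fischer, Goldhirsh and Matsliah \cite{CFGM}, and independently by Canonne, Ron and Servedio \cite{CRS}, to remove this obstacle. Here the algorithm names a set $S\subseteq[n]$ and receives a sample of $\mu$ conditioned on $S$.

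The most general theorem of \cite{CFGM} concerns \emph{label-invariant} properties, those that are closed under permutations of $[n]$. Each of them can be tested with $\mathrm{poly}(\log n,1/\eps)$ conditional samples. That tester and its successor in \cite{AFL} rely on adaptivity: they first draw an element, and then choose sets in order to weigh it.

The same paper also began the study of \emph{non-adaptive} algorithms, which name all their sets before seeing any answer. It gave such algorithms for uniformity and identity, using random sets that have no short description. Later work added support size and equivalence \cite{ACK,KT}, and the complexity of equivalence was settled only recently \cite{Kamath}. Each of these results treats one particular problem. For a general label-invariant property we know of no earlier non-adaptive bound that improves on ordinary samples.

We prove that the general theorem holds without adaptivity, and we find the optimal bound. One random chain of sets, which depends neither on the distribution nor on the property, serves all label-invariant properties at once.

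\subsection{Some motivating examples}

\subsubsection*{One-way communication}
In the asymmetric communication scenario of \cite{CFGM}, a remote party can produce conditional samples, but transmitting them is costly. An adaptive tester also needs many round trips. Our algorithms need a shared seed of $O(\log^2 n)$ bits and one message from the remote party. The property to be tested can be chosen after that message arrives.

\subsubsection*{Constrained samplers}
Suppose that a program samples weighted solutions of a system of constraints over $d$ bits, and remains correct when constraints are added. Each of our queries adds at most $d+7$ parity constraints. All calls can be made in parallel, and for fixed $\eps$, $O(d^2)$ calls reveal the output distribution up to relabeling.

\subsection{Informal description of results}

Table \ref{tab} lists the bounds, for success probability $2/3$. Independent repetition reduces the failure probability to $\delta$ at the price of a factor $O(\log(1/\delta))$.

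\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
{\bf Non-adaptive task} & {\bf Upper bound} & {\bf Lower bound}\\
\hline
Distance of two distributions & $O(\eps^{-2}\log^3(1/\eps)\log n)$ & $\Omega(\eps^{-2}\log n)$ \cite{Kamath}\\
\hline
Label-invariant properties & $O(\eps^{-3}\log n\,(\log n+\log^4(1/\eps)))$ & $\Omega(\eps^{-3}\log^2 n)$\\
\hline
Entropy & $\widetilde O(\eps^{-2}\log^3 n)$ & $\widetilde\Omega(\eps^{-2}\log^3 n)$\\
\hline
\end{tabular}
\caption{Summary of bounds. All are new except the cited one. A tilde hides polynomial factors in $\log(1/\eps)$ and $\log\log n$.}\label{tab}
\end{table}

\subsubsection*{Label-invariant properties}
Our main upper bound learns $\mu$ up to a permutation of the domain (Theorem \ref{thm:learn}). It follows that the distance of $\mu$ from any label-invariant property can be estimated at the same cost (Theorem \ref{thm:test}).

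We halve the domain repeatedly with random parity constraints, and take the same number of samples from each of the resulting sets. An element of probability $p$ becomes visible in the sets of density around $p$, provided that it survives that far. A signed telescoping sum corrects for the elements that do not survive. It turns the errors in the estimated probabilities into a martingale, so that they mostly cancel.

\subsubsection*{Distances and entropy}
More generally we can estimate any sum $\sum_x g_x(\mu(x),\mu'(x))$ with Lipschitz terms (Theorem \ref{thm:sum}). This covers the distance between two unknown distributions, the distance from any class with a small cover, and the entropy.

The difficulty is that a conditional sample only carries information about probabilities relative to its set. We must recover the absolute mass of every set in the chain, and a product of $\log n$ empirical ratios accumulates too much noise. We instead assume that the elements which we fail to recognize split evenly at each halving. The total error then has no dependence on the length of the chain (Lemma \ref{lem:calib}).

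\subsubsection*{Lower bounds}
We construct a label-invariant property that needs $\Omega(\eps^{-3}\log^2 n)$ non-adaptive samples (Theorem \ref{thm:lb}), and prove a nearly tight bound for entropy (Theorem \ref{thm:lbent}). Both proofs answer the queries with Poisson clocks. This reduces an arbitrary system of overlapping sets to the total time for which each element is observed. That time is useful at only a few of the $\log n$ scales of probability.

\subsection*{About the gaps in the bounds}
For fixed $\eps$, the first two rows of Table \ref{tab} are tight up to constants. We do not know whether the factors $\log(1/\eps)$ are needed, or what the right power of $\log\log n$ is for entropy. It is also open how many rounds of adaptivity are needed to bring label-invariant testing down to $\widetilde O(\log n)$ samples.

\subsection{Related work}

\paragraph*{Adaptive algorithms}
The learner of \cite{CFGM} uses $\widetilde O(\eps^{-8}\log^7 n)$ samples. Adar, Fischer and Levi \cite{AFL} improved this to $\widetilde O(\eps^{-7})\log n\log\log n$, and found a label-invariant property that needs $\Omega(\eps^{-1}\log n)$ samples. Together with their upper bound, our results show that for fixed $\eps$ the hardest property costs almost quadratically more without adaptivity, and no more than quadratically. They also estimate the distance between two distributions with $(\eps^{-2}\log\log n+\eps^{-7})\,\mathrm{polylog}(1/\eps)$ adaptive samples.

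\paragraph*{Non-adaptive algorithms}
Acharya, Canonne and Kamath \cite{ACK} proved that uniformity testing needs $\Omega(\log n)$ samples. Kamath and Tzamos \cite{KT} nearly matched this, and tested equivalence with $\widetilde O(\eps^{-2}\log^{12}n)$ samples. Kamath \cite{Kamath} improved the latter to $\widetilde O(\eps^{-2}\log n)$ and proved an $\Omega(\eps^{-2}\log n)$ lower bound. These testers search for a discrepancy inside a random set and do not recover absolute probabilities. Theorem \ref{thm:sum} shows that estimating the distance costs essentially no more than testing whether it is zero.

\paragraph*{Sources of the techniques}
Multiplying estimated ratios along nested sets is the ratio tree idea of \cite{CFGM}. Nested random subsampling comes from the streaming algorithm of Indyk and Woodruff \cite{IW}. The signed telescoping sum that we use is the one behind the recursive sketch of Braverman and Ostrovsky \cite{BO}. In streaming the absolute frequencies are available, so the calibration problem does not arise there. Encoding a linear code in a histogram is an idea of \cite{AFL}. Hiding a random scale from the tester goes back to \cite{CFGM,ACK}, and matching moments of Poisson counts is standard \cite{Valiant,VV}.

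\section{Preliminaries}

\subsection{The non-adaptive conditional model}

We write $d(\mu,\nu)=\frac12\sum_x|\mu(x)-\nu(x)|$, and say that $\mu$ is \emph{$\eps$-far} from a property $\PP$ if $d(\mu,\nu)\ge\eps$ for all $\nu\in\PP$.

\begin{defin}
A \emph{non-adaptive algorithm} with $q$ samples uses its coins to choose nonempty sets $Q_1,\ldots,Q_q\subseteq[n]$. For each $r$ it then receives an independent sample of $\mu$ conditioned on $Q_r$, and finally it produces its output. It is an \emph{$\eps$-tester} for $\PP$ if it accepts every $\mu\in\PP$, and rejects every $\mu$ that is $\eps$-far from $\PP$, each with probability at least $2/3$.
\end{defin}

A query of mass zero is answered by a uniform element of the set, as in \cite{CFGM}. Nothing depends on this convention: the upper bounds never use such an answer except on a failure event, and the hard instances have full support.

In the upper bounds we assume that $\eps$ is below a small constant and prove error $O(\eps)$. Rescaling $\eps$ gives the stated results.

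\subsection{Tools from previous works}

The \emph{counting function} of a vector $a\in\mathbb R_{\ge0}^n$ is $N_a(t)=|\{x:a(x)>t\}|$.

\begin{obs}\label{obs:sort}
The minimum of $\|a-a'\circ\sigma\|_1$ over permutations $\sigma$ is $\int_0^\infty|N_a(t)-N_{a'}(t)|\,dt$.
\end{obs}
\begin{proof}
Write $|a(x)-a'(x)|=\int|\one[a(x)>t]-\one[a'(x)>t]|\,dt$ and sum over $x$. The triangle inequality gives the lower bound. When both vectors are sorted, the differences for a fixed $t$ all have the same sign, so equality holds.
\end{proof}

We use Ville's inequality: a non-negative martingale that starts at $y$ ever exceeds $Ay$ with probability at most $1/A$.

Let $h^2(P,P')=\sum_z(\sqrt{P(z)}-\sqrt{P'(z)})^2\le2$ denote the squared Hellinger distance. It is jointly convex, is subadditive over products, and does not increase under processing. Moreover $h$ is a metric, $d\le h$, and $h^2\le\chi^2$. For Poisson laws, direct calculation gives
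\begin{equation}\label{eq:poi}
h^2(\Poi(z),\Poi(z'))\le(\sqrt z-\sqrt{z'})^2,\qquad
\chi^2\Big(\tfrac{\Poi(z(1-\delta))+\Poi(z(1+\delta))}2\,\Big\|\,\Poi(z)\Big)=\cosh(\delta^2z)-1 .
\end{equation}

\begin{lemma}\label{lem:code}
For large $B$ there is a set $C\subseteq\{0,1\}^B$ with the following two properties. Any fewer than $B/10$ bits of a uniform member of $C$ are jointly uniform. A uniform string in $\{0,1\}^B$ has Hamming distance at least $B/10$ from $C$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
The binary entropy of $1/10$ is less than $0.47$. By the Gilbert--Varshamov bound there is a linear code of dimension $\lceil B/2\rceil$ and minimum distance at least $B/10$. Let $C$ be its dual, which gives the first property. At most $2^{B/2}2^{0.47B}$ strings lie within distance $B/10$ of $C$, which gives the second.
\end{proof}

\section{Sampling along a random chain}\label{sec:chain}

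All our upper bounds take their samples by the following procedure. We fix the constant $A=128$ throughout.

\subsection{The chain and its estimates}

\begin{algo}\label{alg:chain}(Chain Sampler) The parameters are an integer $m\ge3$ and a threshold $0<\gamma<1$.
\begin{enumerate}
\item Identify $[n]$ with a subset of $\mathbb F_2^{\lceil\log_2n\rceil}$ and let $J=\lceil\log_2n\rceil+7$. For $0\le j<J$ draw an independent, uniformly random affine function $f_j$ with values in $\mathbb F_2$, and let $s_j(x)=(-1)^{f_j(x)}$. Let $S_0=[n]$ and $S_{j+1}=\{x\in S_j:s_j(x)=1\}$.
\item Request $2m$ conditional samples from every nonempty $S_j$ with $j<J$.
\item Let $\hat\pi_j(x)$ be the fraction of the last $m$ samples from $S_j$ that equal $x$, provided that $x$ also occurs among the first $m$. Otherwise let $\hat\pi_j(x)=0$.
\item Let $\hat Y_0=1$ and $\hat Y_{j+1}=\hat Y_j\big(1+\sum_x\hat\pi_j(x)s_j(x)\big)$. Let $\tau$ be the first $j$ with $\hat Y_j<\gamma$, or $J$ if there is none.
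\item Let $\hat\mu_j(x)=2^{-j}\hat Y_j\hat\pi_j(x)$ for $j<\tau$, and $\hat\mu_j(x)=0$ for $j\ge\tau$.
\end{enumerate}
\end{algo}

The procedure is non-adaptive and takes $O(m\log n)$ samples. For each $j$ the signs $s_j(x)$ are uniform and pairwise independent. We also have $\Pr[x\in S_j]=2^{-j}$.

Let $\pi_j$ be $\mu$ conditioned on $S_j$, and define
\[
Y_j=2^j\mu(S_j),\qquad u_j(x)=2^j\mu(x)\one[x\in S_j]=Y_j\pi_j(x),\qquad \hat u_j(x)=2^j\hat\mu_j(x).
\]
Then $Y_{j+1}=Y_j(1+\sum_x\pi_j(x)s_j(x))$, so $\hat Y_j$ is an estimate of $Y_j$.

For the analysis we expose the randomness level by level: first the samples from $S_j$, and then $s_j$. Let $\F_j$ be everything exposed before level $j$. The signs $s_j$ are independent of $\F_j$ and of the samples from $S_j$. Hence $Y_j$ and $\hat Y_j$ are non-negative martingales. Also, if the bounded coefficients $c_j(x)$ are determined before $s_j$ is exposed, then
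\begin{equation}\label{eq:orth}
\E\Big(\sum_{j,x}c_j(x)s_j(x)\Big)^2=\E\sum_{j,x}c_j(x)^2 .
\end{equation}

\begin{obs}
For every $x$ and every $k\le J$,
\begin{equation}\label{eq:tele}
1=2^k\one[x\in S_k]-\sum_{j<k}2^j\one[x\in S_j]\,s_j(x).
\end{equation}
For every non-negative function $\phi$,
\begin{equation}\label{eq:avg}
\E\sum_{j<J}\sum_xu_j(x)\,\phi(u_j(x))\le\sup_{p>0}\sum_{j\ge0}\phi(2^jp).
\end{equation}
\end{obs}
\begin{proof}
The $j$th term of the sum in \eqref{eq:tele} equals $2^{j+1}\one[x\in S_{j+1}]-2^j\one[x\in S_j]$. The term $(j,x)$ in \eqref{eq:avg} has expectation $\mu(x)\phi(2^j\mu(x))$.
\end{proof}

\subsection{A single level}

Here we fix a level with $Y_j>0$, condition on $\F_j$, and drop the index $j$. Let
\[
v(x)=\pi(x)\min\{\pi(x),1/m\},\qquad V=\sum_xv(x).
\]
Note that $V$ is much smaller than $1/m$ when almost all the mass lies on elements too light to be sampled twice.

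\begin{lemma}\label{lem:level}
We have $\E(\hat\pi(x)-\pi(x))^2\le2v(x)$ for every $x$. Moreover, the ratios $R=1+\sum_x\pi(x)s(x)$ and $\hat R=1+\sum_x\hat\pi(x)s(x)$ satisfy $\E(\sqrt R-\sqrt{\hat R})^2\le18V\ln m$.
\end{lemma}
\begin{proof}
Let $K$ be the set of elements among the first $m$ samples, and let $\kappa=\pi(K)$. Since $\Pr[x\notin K]=(1-\pi(x))^m$ and $\Pr[x\in K]\le\min\{1,m\pi(x)\}$, we have
\begin{equation}\label{eq:K}
\pi(x)^2\Pr[x\notin K]\le v(x),\qquad\pi(x)\Pr[x\in K]\le m\,v(x).
\end{equation}
If $x\notin K$, the squared error is $\pi(x)^2$. If $x\in K$, its conditional expectation is at most $\pi(x)/m$. The first claim follows. Summing \eqref{eq:K} also gives $\E\kappa\le mV$.

For the second claim let $\bar R=1+\sum_{x\in K}\pi(x)s(x)$, so that $\bar R\ge1-\kappa$. We compare both ratios with $\bar R$, using $(\sqrt a-\sqrt b)^2\le(a-b)^2/b$.

Given $K$ and $s$, the ratio $\hat R$ is the average of $m$ independent copies of $1+s(y)\one[y\in K]$, where $y\sim\pi$. This variable lies in $[0,2]$, has mean $\bar R$, and has variance at most $\min\{\kappa,2\bar R\}$. So the conditional expectation of $(\sqrt{\hat R}-\sqrt{\bar R})^2$ is at most $\frac1m\min\{\frac\kappa{1-\kappa},2\}\le4\kappa/m$. (If $\bar R=0$ then $\hat R=0$.) Its overall expectation is therefore at most $4V$.

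If $\kappa=1$ then $R=\bar R$. Otherwise, pairwise independence of the signs gives
\[
\E\big[(\sqrt R-\sqrt{\bar R})^2\,\big|\,K\big]\le\frac{\sum_{x\notin K}\pi(x)^2}{1-\kappa}\le2\sum_{x\notin K}\pi(x)^2+\one[\kappa>\tfrac12]\max_{x\notin K}\pi(x).
\]
By \eqref{eq:K} the first term has expectation at most $2V$. With $\theta=(\ln m)/m$, the second term is at most $2\kappa\theta+\sum_{x:\pi(x)>\theta}\pi(x)\one[x\notin K]$. An element with $\pi(x)>\theta$ avoids $K$ with probability at most $1/m$, and has $v(x)=\pi(x)/m$. So the second term has expectation at most $2V\ln m+V$.

Altogether $\E(\sqrt R-\sqrt{\hat R})^2\le2(7+2\ln m)V\le18V\ln m$.
\end{proof}

\subsection{Calibrating the whole chain}

Let $\Lambda=\ln(m/\gamma)$ and $\eta^2=C_0\Lambda^2/m$, where the absolute constant $C_0$ is chosen in the next proof. Call the parameters \emph{admissible} if $4\eta^2\le\gamma$. We assume this for the rest of the section.

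Let $H_j=(\sqrt{Y_j}-\sqrt{\hat Y_j})^2$. Let $\tau^*$ be the first $j$ at which $j=\tau$, or $Y_j>A$, or $H_j>\eta^2$. For $j<\tau^*$ we have $\sqrt{\hat Y_j}\ge\sqrt\gamma\ge2\eta$, and therefore
\begin{equation}\label{eq:before}
\gamma/4\le Y_j\le A,\qquad\hat Y_j\le4Y_j,\qquad(\hat Y_j-Y_j)^2\le9\eta^2Y_j .
\end{equation}
In particular $u_j(x)\le A$ and $\pi_j(x)\le4u_j(x)/\gamma$ at these levels.

\begin{lemma}\label{lem:calib}
With probability at least $1-3/A$ we have $S_J=\emptyset$, $\tau^*=\tau$ and $Y_\tau\le3\gamma$.
\end{lemma}
\begin{proof}
Write $H_j=Y_j+\hat Y_j-2\sqrt{Y_j\hat Y_j}$. The ratios $R$ and $\hat R$ of level $j$ both have conditional mean $1$. So for $j<\tau^*$, Lemma \ref{lem:level} and \eqref{eq:before} give
\begin{align*}
\E[H_{j+1}-H_j\mid\F_j]&=\sqrt{Y_j\hat Y_j}\;\E\big[(\sqrt R-\sqrt{\hat R})^2\,\big|\,\F_j\big]\\
&\le36\ln m\sum_xu_j(x)\min\{4u_j(x)/\gamma,\,1/m\}.
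\end{align*}
Apply \eqref{eq:avg} with $\phi(u)=\min\{4u/\gamma,1/m\}\one[u\le A]$. Along any sequence $2^jp$, the values below $\gamma/(4m)$ contribute a geometric sum of at most $2/m$. There are $O(\Lambda)$ further values up to $A$, each contributing $1/m$. Since $H_0=0$, we get $\E H_{\tau^*}\le C_1\Lambda^2/m$, with an absolute constant $C_1$ that does not depend on $C_0$. We take $C_0=AC_1$.

By Markov's inequality $\Pr[H_{\tau^*}>\eta^2]\le1/A$. Also $\Pr[Y_{\tau^*}>A]\le1/A$ and $\Pr[S_J\ne\emptyset]\le n2^{-J}\le1/A$. If none of these three events occurs, then $\tau^*=\tau$. In that case either $\tau=J$ and $Y_\tau=0$, or $\hat Y_\tau<\gamma$ and $Y_\tau\le(\sqrt\gamma+\eta)^2\le3\gamma$.
\end{proof}

The errors in the individual probabilities are governed by the function
\[
\psi(u)=\big(\min\{u,1/m\}+\eta^2\min\{1,u/\gamma\}\big)\,\one[u\le A].
\]

\begin{lemma}\label{lem:error}
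On the event $j<\tau^*$, every $x$ satisfies $\E[(\hat u_j(x)-u_j(x))^2\mid\F_j]=O\big(u_j(x)\,\psi(u_j(x))\big)$.
\end{lemma}
\begin{proof}
Dropping $j$ and $x$, we have $\hat u-u=\hat Y(\hat\pi-\pi)+(\hat Y-Y)\pi$. By Lemma \ref{lem:level} and \eqref{eq:before}, the first term has second moment at most $32Y^2v=32u\min\{u,Y/m\}$, where $Y\le A$. The square of the second term is at most $9\eta^2Y\pi^2=9\eta^2u\pi$, where $\pi\le\min\{1,4u/\gamma\}$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $\En=\sum_{j<J}\sum_x(\hat u_j(x)-u_j(x))^2$. With probability at least $1-6/A$ we have $S_J=\emptyset$ and $\En=O(\Lambda^3/m+\gamma^2)$.
\end{lemma}
\begin{proof}
For every $p$ we have $\sum_j\psi(2^jp)=O(\Lambda/m+\eta^2\Lambda)=O(\Lambda^3/m)$. By Lemma \ref{lem:error} and \eqref{eq:avg}, the levels $j<\tau^*$ contribute $O(\Lambda^3/m)$ to $\En$ in expectation. By Markov's inequality they contribute $O(\Lambda^3/m)$ except with probability $1/A$.

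For $j\ge\tau$ we have $\hat u_j=0$. Condition on $\F_\tau$ and suppose that $Y_\tau\le3\gamma$. By Ville's inequality, except with probability $1/A$, all later $Y_j$ are at most $3A\gamma$, and hence so are all later $u_j(x)$. Furthermore,
\[
\E\Big[\sum_{j\ge\tau}\sum_xu_j(x)^2\one[u_j(x)\le3A\gamma]\,\Big|\,\F_\tau\Big]\le\sum_xu_\tau(x)\sum_{i\ge0}2^iu_\tau(x)\one[2^iu_\tau(x)\le3A\gamma]\le6A\gamma Y_\tau .
\]
So these levels contribute $O(\gamma^2)$, except with a further probability $1/A$. Lemma \ref{lem:calib} completes the proof.
\end{proof}

\section{Estimating distances and entropy}

\begin{theorem}\label{thm:sum}
For each $x\in[n]$ let $g_x:\mathbb R_{\ge0}^2\to\mathbb R$ be a known function with $g_x(0,0)=0$ that is $1$-Lipschitz for the $\ell_1$ norm. For two unknown distributions $\mu,\mu'$, the sum $G=\sum_xg_x(\mu(x),\mu'(x))$ can be estimated within $\eps$, with probability at least $2/3$, from $O(\eps^{-2}\log^3(1/\eps)\log n)$ non-adaptive conditional samples. The queries do not depend on the functions $g_x$.
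\end{theorem}

\begin{algo}\label{alg:sum}(Sum Estimator)
\begin{enumerate}
\item Run the Chain Sampler on $\mu$ and on $\mu'$ with the same signs $s_j$, using $m=\lceil\eps^{-2}\ln^3(1/\eps)\rceil$ and $\gamma=\eps$.
\item Output $\hat G=-\sum_{j<J}2^j\sum_{x\in S_j}s_j(x)\,g_x(\hat\mu_j(x),\hat\mu'_j(x))$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Here $\Lambda=O(\log(1/\eps))$, so the parameters are admissible for small $\eps$. We expose the samples of both distributions at level $j$ before $s_j$. If $S_J=\emptyset$, then \eqref{eq:tele} with $k=J$ gives $G-\hat G=\sum_{j,x}c_j(x)s_j(x)$, where
\[
c_j(x)=2^j\one[x\in S_j]\big(g_x(\hat\mu_j(x),\hat\mu'_j(x))-g_x(\mu(x),\mu'(x))\big).
\]
By the Lipschitz condition, $\sum c_j(x)^2\le2(\En+\En')$, where $\En'$ is the analogue of $\En$ for $\mu'$. By Lemma \ref{lem:energy} there is a fixed number $b=O(\eps^2)$ such that, with probability at least $1-12/A$, we have $S_J=\emptyset$ and $\sum c_j(x)^2\le b$.

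Replace the coefficients by zero from the first level at which the running total of their squares exceeds $b$. The new coefficients of level $j$ are still determined before $s_j$ is exposed. By \eqref{eq:orth} and Chebyshev's inequality, the modified sum is at most $\sqrt{Ab}$ in absolute value except with probability $1/A$. Thus $|\hat G-G|=O(\eps)$ with probability at least $1-13/A$.
\end{proof}

\begin{coro}\label{cor:apps}
Each of the following can be estimated within $\eps$ by a non-adaptive algorithm.
\begin{enumerate}
\item The distance $d(\mu,\mu')$ of two unknown distributions, with $O(\eps^{-2}\log^3(1/\eps)\log n)$ samples.
\item The distance of $\mu$ from any known class that has an $\eps/2$-cover of size $M\ge2$, with $O(\eps^{-2}\log^3(1/\eps)\log n\log M)$ samples.
\item The entropy of $\mu$, with $\widetilde O(\eps^{-2}\log^3n)$ samples.
\end{enumerate}
\end{coro}
\begin{proof}
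For the first item use $d(\mu,\mu')=1-\sum_x\min\{\mu(x),\mu'(x)\}$.

For the second, take a cover that consists of members of the class. For each member $\nu$ use $g_x(a)=\min\{a,\nu(x)\}$. The same $O(\log M)$ independent chains serve all $\nu$. Their medians give all $M$ distances within $\eps/2$, and we output the smallest.

For the third, let $\theta=\eps/n$. Let $g(a)=a\ln(1/\max\{a,\theta\})$ for $a\le1$, and $g(a)=0$ for $a>1$. The sum $\sum_xg(\mu(x))$ is within $n\theta/e\le\eps/2$ of the entropy, and $g$ is $\ln(1/\theta)$-Lipschitz. Apply Theorem \ref{thm:sum} to $g/\ln(1/\theta)$ with accuracy $\eps/(2\ln(1/\theta))$.
\end{proof}

\section{Testing any label-invariant property}

\begin{theorem}\label{thm:test}
For every label-invariant property $\PP$, the distance of $\mu$ from $\PP$ can be estimated within $\eps$ from $O(\eps^{-3}\log n\,(\log n+\log^4(1/\eps)))$ non-adaptive conditional samples. In particular $\PP$ has a non-adaptive $\eps$-tester of this complexity. The queries do not depend on $\PP$.
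\end{theorem}

Relabeling does not change the distance from $\PP$, so it suffices to compute that distance for the output of the following learner.

\begin{theorem}\label{thm:learn}
A non-adaptive algorithm with $O(\eps^{-3}\log n\,(\log n+\log^4(1/\eps)))$ conditional samples outputs a distribution that, with probability at least $2/3$, is within distance $\eps$ of a permutation of $\mu$.
\end{theorem}

\begin{algo}\label{alg:learn}(Histogram Learner)
\begin{enumerate}
\item Run the Chain Sampler with $m=\lceil\eps^{-3}(\ln n+\ln^4(1/\eps))\rceil$ and $\gamma=\eps$.
\item For $t>0$ let $\hat N(t)=-\sum_{j<\tau}2^j\sum_{x\in S_j}s_j(x)\one[\hat\mu_j(x)>t]$.
\item Output a distribution $\nu$ over $[n]$ that minimizes $\int_{\eps/n}^1|N_\nu(t)-\hat N(t)|\,dt$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:hist}
With probability at least $1-4/A$ we have $\int_{\eps/n}^1|\hat N(t)-N_\mu(t)|\,dt=O(\eps)$.
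\end{lemma}
\begin{proof}
Here $\Lambda=O(\log(1/\eps)+\log\log n)$, so $\Lambda^4=O(\eps^3m)$. It follows that
\begin{equation}\label{eq:eta}
\eta/\sqrt\gamma=O(\eps/\Lambda),
\end{equation}
and that the parameters are admissible for small $\eps$.

Let $D_{j,x}(t)=\one[\hat\mu_j(x)>t]-\one[\mu(x)>t]$. On the event of Lemma \ref{lem:calib}, identity \eqref{eq:tele} with $k=\tau=\tau^*$ gives
\[
N_\mu(t)-\hat N(t)=2^\tau\big|\{x\in S_\tau:\mu(x)>t\}\big|+\sum_{j<\tau^*}\sum_{x\in S_j}2^js_j(x)D_{j,x}(t).
\]
The first term integrates to at most $Y_\tau\le3\eps$. By Markov's inequality it remains to show that the absolute value of the double sum has expected integral $O(\eps)$, without any conditioning.

Let $\beta=1/(\eps^2m)$. Call a pair $(j,x)$ in the sum \emph{late} if $u_j(x)>\beta$, and \emph{early} otherwise. This is determined by $\F_j$. The late pairs have accurate estimates, and we bound them one by one. For the early pairs we use the cancellation of the signs.

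\medskip\noindent\emph{Late pairs.}
We have $\int2^j|D_{j,x}(t)|\,dt\le|\hat u_j(x)-u_j(x)|$. By Lemma \ref{lem:error}, its conditional expectation is $O(u\sqrt{\psi(u)/u})$, where $u=u_j(x)\le A$. Now $\sqrt{\psi(u)/u}\le1/\sqrt{mu}+\eta/\sqrt\gamma$, and a sequence $2^jp$ has $O(\Lambda)$ values in $(\beta,A]$. By \eqref{eq:avg} and \eqref{eq:eta}, the expected contribution of the late pairs is
\[
O\big(1/\sqrt{m\beta}+\Lambda\eta/\sqrt\gamma\big)=O(\eps).
\]

\noindent\emph{Early pairs.}
Let $M(t)$ be their part of the double sum. By \eqref{eq:orth}, $\E M(t)^2=\E\sum_{\rm early}4^j|D_{j,x}(t)|$. The function $|D_{j,x}|$ is the indicator of the interval between $\mu(x)$ and $\hat\mu_j(x)$. So, abbreviating $u_j(x)$ and $\hat u_j(x)$,
\[
\int_0^\infty t\,4^j|D_{j,x}(t)|\,dt=\tfrac12|\hat u^2-u^2|\le\tfrac12(\hat u-u)^2+u\,|\hat u-u| .
\]
By Lemma \ref{lem:error} and the inequality $\psi(u)\le2u$, the conditional expectation of the right side is $O(u\sqrt{u\psi(u)})$. Also $\sqrt{u\psi(u)}\le\sqrt{u/m}+u\eta/\sqrt\gamma$. Summing these geometric series over $u\le\beta$, we get from \eqref{eq:avg} and \eqref{eq:eta} that
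\[
\int_0^\infty t\,\E M(t)^2\,dt=O\big(\sqrt{\beta/m}+\beta\eta/\sqrt\gamma\big)=O\big(1/(\eps m)\big).
\]
Finally, by the Cauchy--Schwarz inequality,
\[
\E\int_{\eps/n}^1|M(t)|\,dt\le\Big(\int_{\eps/n}^1\frac{dt}t\Big)^{1/2}\Big(\int_0^\infty t\,\E M(t)^2\,dt\Big)^{1/2}=O\bigg(\sqrt{\frac{\ln(n/\eps)}{\eps m}}\bigg)=O(\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:learn}]
Algorithm \ref{alg:learn} takes $O(m\log n)$ samples. The distribution $\mu$ is a candidate in its last step. So on the event of Lemma \ref{lem:hist}, the triangle inequality gives $\int_{\eps/n}^1|N_\nu-N_\mu|=O(\eps)$. The interval $[0,\eps/n]$ adds at most $\eps$, and both functions vanish for $t\ge1$. Now apply Observation \ref{obs:sort}.
\end{proof}

\section{Lower bounds}

\subsection{Answering queries with clocks}

We fix the coins of the algorithm, so that its sets $Q_1,\ldots,Q_q$ are fixed. We then bound the distance between the distributions of its answers under two random inputs. The bounds hold for every choice of the coins, and hence for randomized algorithms.

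Each input is obtained by normalizing a vector $W$ of positive weights. To answer query $r$, give every $x\in Q_r$ an independent Poisson process of rate $\rho_rW(x)$, and return the owner of the first arrival. This is a correct conditional sample for any $\rho_r>0$.

We will use the following fact. Suppose that independent Poisson processes of a common rate are observed on given intervals. Conditioned on the total number of arrivals, their positions are independent and uniform in the disjoint union of these intervals, whatever the rate is. So only the number of arrivals carries information about the rate.

\subsection{A label-invariant property that needs $\eps^{-3}\log^2n$ samples}

\begin{theorem}\label{thm:lb}
For all large $n$ and all $n^{-1/5}\le\eps\le1/500$, there is a label-invariant property of distributions over $[n]$ for which every non-adaptive $\eps$-tester takes $\Omega(\eps^{-3}\log^2n)$ conditional samples.
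\end{theorem}

The same bound follows for learning up to relabeling. We encode a string of length $\Theta(\eps^{-1}\log n)$ in the histogram. Let
\[
\delta=50\eps,\qquad B=\Big\lfloor\frac{\ln n}{12\delta}\Big\rfloor,\qquad w_i=n^{-3/4}(1+3\delta)^i\quad(1\le i\le B).
\]
Then $\delta\le1/10$, all $w_i$ lie in $[n^{-3/4},n^{-1/2}]$, and the intervals $[(1-\delta)w_i,(1+\delta)w_i]$ are disjoint.

\begin{defin}
For $b\in\{0,1\}^B$, the \emph{random encoding} of $b$ is drawn as follows, independently for each $x\in[n]$.
\begin{enumerate}
\item Assign $x$ to a uniformly random \emph{pool} $i\in[B]$, and make it \emph{active} with probability $1/(nw_i)$.
\item If $x$ is inactive, let $a(x)=0$. If $x$ is active and $b_i=0$, let $a(x)=w_i$. If $x$ is active and $b_i=1$, let $a(x)=(1\pm\delta)w_i$ with a uniformly random sign.
\end{enumerate}
The encoding is the distribution proportional to $W(x)=1/n+a(x)$. Let $\bar N_b(t)=\E N_a(t)$. The outcome is \emph{typical} if $\int_0^\infty|N_a-\bar N_b|\le\delta/200$.
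\end{defin}

Let $C$ be the code of Lemma \ref{lem:code}, and let $\PP$ consist of all typical encodings of members of $C$. This property is label-invariant.

\begin{lemma}\label{lem:far}
The encoding of any $b$ is typical with probability $1-o(1)$. If $b$ has Hamming distance at least $B/10$ from $C$, then all its typical encodings are $\eps$-far from $\PP$.
\end{lemma}
\begin{proof}
The variable $N_a(t)$ is a sum of independent indicators, so $\E|N_a(t)-\bar N_b(t)|\le\bar N_b(t)^{1/2}$. The function $\bar N_b$ has integral $1$ and vanishes beyond $2n^{-1/2}$. By the Cauchy--Schwarz inequality, $\E\int|N_a-\bar N_b|\le\sqrt2\,n^{-1/4}=o(\delta)$. This proves the first claim.

Pool $i$ has $1/(Bw_i)$ active elements in expectation. Flipping $b_i$ therefore changes $\bar N_b$ by $1/(2Bw_i)$ in absolute value, on an interval of length $2\delta w_i$. These intervals are disjoint. So for $b'\in C$ we have $\int|\bar N_b-\bar N_{b'}|\ge\delta/10$.

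Let $\mu,\mu'$ be typical encodings of $b,b'$, with weights $W,W'$. By Observation \ref{obs:sort}, $\|W-W'\|_1\ge\delta/10-\delta/100$. The total weight of $W$ is $1+\int N_a$, which is within $\delta/200$ of $2$. Hence $\|W-2\mu\|_1\le\delta/200$, and likewise for $W'$. So $4d(\mu,\mu')=\|2\mu-2\mu'\|_1\ge0.08\,\delta=4\eps$.
\end{proof}

\begin{lemma}\label{lem:erase}
For any $q$ fixed queries, the answers on a random encoding of $b$ can be generated by reading only the bits of $b$ in a random set $I$. The distribution of $I$ and of all other randomness used does not depend on $b$, and $\E|I|\le\sqrt{2\delta q}$.
\end{lemma}
\begin{proof}
Take $\rho_r=1$, and split the process of $x$ in each query into a \emph{background} process of rate $1/n$ and an \emph{extra} process of rate $a(x)$. Reveal the pools and all background processes, none of which depend on $b$.

Let $T_r$ be the time of the first background arrival in query $r$, so that $\E T_r=n/|Q_r|$. Extra arrivals after $T_r$ do not affect the answer. Define the \emph{load} of $x$ as $\lambda_x=\sum_{r:x\in Q_r}T_r$. Then
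\begin{equation}\label{eq:load}
\E\sum_x\lambda_x=\sum_r|Q_r|\,\E T_r=qn .
\end{equation}
Let $k_x$ be the total number of extra arrivals of $x$ before the respective times $T_r$. Given $a(x)$, it has law $\Poi(a(x)\lambda_x)$. The answers can be generated from the revealed information and the numbers $k_x$, with no further access to $b$.

Given the revealed information, the vectors $(k_x)_{x\text{ in pool }i}$ are independent for different $i$. The $i$th vector has a law $P_i^{b_i}$ that depends on $b$ only through $b_i$. Let $h_i=h(P_i^0,P_i^1)$. By subadditivity, convexity and \eqref{eq:poi},
\[
h_i^2\le\sum_{x\text{ in pool }i}\frac{\min\{2,\cosh(\delta^2w_i\lambda_x)-1\}}{nw_i}\le\frac2n\sum_{x\text{ in pool }i}\min\Big\{\frac1{w_i},\,(\delta^2\lambda_x)^2w_i\Big\}.
\]
The $w_i$ form a geometric sequence with ratio $1+3\delta$. So for any $z>0$, splitting the sum at $w_i=1/z$ gives
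\[
\sum_i\min\{1/w_i,z^2w_i\}\le2z\,\frac{1+3\delta}{3\delta}\le\frac z\delta .
\]
The pools are uniform and independent of the loads. Taking $z=\delta^2\lambda_x$ and using \eqref{eq:load},
\[
\E\sum_ih_i^2\le\frac2{Bn}\,\E\sum_x\delta\lambda_x=\frac{2\delta q}B .
\]

Let $d_i=d(P_i^0,P_i^1)\le h_i$. Each of the two laws is a mixture of a common distribution, with weight $1-d_i$, and a remainder. So we can sample from $P_i^{b_i}$ while reading $b_i$ only with probability $d_i$. Let $I$ be the set of bits read. By the Cauchy--Schwarz inequality, $\E|I|\le\E\sum_ih_i\le\sqrt{B\cdot2\delta q/B}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Suppose that $q\le B^2/(20000\,\delta)$, a bound of order $\eps^{-3}\log^2n$. Compare the encoding of a uniform $b\in C$ with the encoding of a uniform $b\in\{0,1\}^B$. By Lemmas \ref{lem:code} and \ref{lem:far}, with probability $1-o(1)$ the first lies in $\PP$ and the second is $\eps$-far from $\PP$. So the acceptance probabilities of a tester must differ by at least $1/3-o(1)$.

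By Lemma \ref{lem:erase} we have $\E|I|\le B/100$, and so $|I|<B/10$ with probability at least $9/10$. On this event the bits read are uniform in both cases. The acceptance probabilities therefore differ by at most $1/10$, a contradiction.
\end{proof}

\subsection{Entropy needs almost $\eps^{-2}\log^3n$ samples}

\begin{theorem}\label{thm:lbent}
For all large $n$ and all $n^{-1/10}\le\eps\le1$, a non-adaptive algorithm that estimates the entropy within $\eps$ takes $\Omega\big(\eps^{-2}\log^3n/\log^2(\eps^{-1}\log n)\big)$ conditional samples.
\end{theorem}

We measure entropy in nats. Let $\kappa=60\eps/\ln n$, which is at most $1/2$. Let $w$ be a uniformly random power of two in $[n^{-3/4},n^{-1/2}]$. For a bit $b$, make every $x$ active independently with probability $\theta_b=(1+b\kappa)/(nw)$. Let $W(x)=1/n+w$ for active $x$, and $W(x)=1/n$ otherwise.

\begin{lemma}\label{lem:gap}
Given $w$, an estimate of the entropy within $\eps$ determines $b$, except with probability $o(1)$ over the input.
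\end{lemma}
\begin{proof}
Let $\alpha$ be $w$ times the number of active elements. It has mean $1+b\kappa$ and variance at most $2w$. So $|\alpha-1-b\kappa|\le n^{-1/5}$ with probability $1-o(1)$. The total weight is $1+\alpha$, and the entropy is
\[
\ln(n(1+\alpha))-\frac1{1+\alpha}\sum_xW(x)\ln(nW(x))=\ln n+\ln(1+\alpha)-\frac{\alpha\ln(nw)}{1+\alpha}+O(n^{-1/4}\ln n).
\]
Raising $\alpha$ from $1$ to $1+\kappa$ lowers this by at least $\frac\kappa5\cdot\frac{\ln n}4-\frac\kappa2-o(\eps)=3\eps-o(\eps)$. The fluctuations of $\alpha$ change it by $o(\eps)$.
\end{proof}

\begin{lemma}\label{lem:entind}
For any $q\ge\ln n$ fixed queries, the joint laws of $w$ and the answers under $b=0$ and under $b=1$ are at distance $o(1)+O\big(\sqrt{\kappa^2q\ln^2q/\ln n}\big)$.
\end{lemma}
\begin{proof}
Fix $w$ and let $z_r=|Q_r|/(nw)$. Call query $r$ \emph{large} if $z_r\ge q^3$, and \emph{small} otherwise. Take $\rho_r=2/(2+b\kappa)$ for large queries and $\rho_r=1$ for small ones. This change of speed hides the extra weight from the large queries.

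Observe query $r$ until time $T_r=3n\ln q/|Q_r|$. Since $\rho_r\ge4/5$, the probability that some query has no arrival by then is at most $q\cdot q^{-2.4}=o(1)$. Let $\lambda_x$ and $\lambda'_x$ be the total observation times of $x$ in small and in large queries. It suffices to compare the two laws of the corresponding arrival counts $(k_x,k'_x)$, which are independent over $x$. Let $U$ be the union of the small queries, so that $|U|\le q^4nw$.

\medskip\noindent\emph{Elements outside $U$.}
Here $k_x=0$, and $k'_x$ is Poisson with a random parameter $Z_x$. By our choice of $\rho_r$, the mean $\E Z_x=2\lambda'_x/n$ is the same for both values of $b$. The probabilities of the counts $0$ and $1$ are $1-\E Z_x$ and $\E Z_x$, up to errors $O(\E Z_x^2)$. So the two laws are at distance $O(\E Z_x^2)$, taking the larger of the two second moments. We have $Z_x\le2w\lambda'_x\le6\ln q/q^2$ and $\sum_x\E Z_x\le6q\ln q$. These elements thus contribute $o(1)$ in total.

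\medskip\noindent\emph{Elements of $U$.}
We pass from $b=0$ to $b=1$ in two steps. First we change $\theta_0$ to $\theta_1$, keeping all $\rho_r=1$. The weight $w$ causes at least one arrival with probability $\theta_bt$, where
\[
t=1-e^{-w(\lambda_x+\lambda'_x)}\le\min\{1,w\lambda_x\}+w\lambda'_x .
\]
Conditioned on this event or on its complement, the law of the counts does not depend on $b$. So the first step costs $O(\kappa^2\theta_0t)$ in squared Hellinger distance. Next we change $\rho_r$ for the large queries. By convexity and \eqref{eq:poi}, this costs $O(\kappa^2\lambda'_x/n)$.

Summing over $U$, the squared Hellinger distance is $O(\kappa^2)$ times
\[
\sum_{x\in U}\Big(\frac{\min\{1,w\lambda_x\}}{nw}+\frac{\lambda'_x}n\Big)\le\sum_{r\text{ small}}\min\{z_r,3\ln q\}+3\ln q\sum_{r\text{ large}}\min\{1,q^4/z_r\}.
\]
As $w$ ranges over its $\Theta(\log n)$ values, each $z_r$ ranges over a geometric sequence with ratio $2$. The terms belonging to one query then add up to $O(\ln^2q)$. So the average over $w$ of the right side is $O(q\ln^2q/\ln n)$. The lemma follows from $d\le h$ and Jensen's inequality.
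\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lbent}]
By adding queries we may assume that $q=\lfloor c\,\eps^{-2}\ln^3n/\ln^2(\eps^{-1}\ln n)\rfloor$, for a small constant $c>0$. By Lemma \ref{lem:gap}, a correct estimator together with $w$ recovers $b$ with probability at least $2/3-o(1)$. The two laws in Lemma \ref{lem:entind} must then be at distance at least $1/3-o(1)$. That lemma bounds their distance by $o(1)+O(\sqrt c)$, a contradiction.
\end{proof}

\end{document}
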